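\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\lce}{left-c.e.\ }
\newcommand{\str}[1]{\{0,1\}^{#1}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\none}[1]{\|#1\|_1}
\newcommand{\ntwo}[1]{\|#1\|_2}

\title{Monotonous betting strategies in barely warped casinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A betting strategy is single-sided if it always favors the same outcome. Barmpalias, Fang and Lewis-Pye showed that effective mixtures of single-sided strategies can beat all sequences of effective Hausdorff dimension below $1/2$, but not all of dimension $1/2$. We show that if only the mixture itself has to be single-sided, the threshold is $1$: there are two single-sided \lce martingales, one of which succeeds exponentially fast on any given sequence of dimension below $1$. This answers a question of Barmpalias and Liu. We then determine how compressible a sequence can be while resisting such strategies. For computable nondecreasing $h$, there is a sequence $X$ with $K(X\restr_n)\le n-h(n)+O(1)$ on which no single-sided \lce martingale succeeds if and only if $\sum_n h(n)^2/n^2<\infty$. The same test holds for single-sided \lce supermartingales and for kastergales. If compression is only required infinitely often, the critical order is $\sqrt{n\log\log n}$.
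\end{abstract}

\section{Introduction}\label{sec:intro}

Imagine a gambler who has to pick red or black before the first spin of a roulette wheel, and who may afterwards only decide how much to stake on that color. Her strategy is called \emph{single-sided}, or \emph{monotonous}. The sequence $X$ of outcomes, the \emph{casino sequence}, may be flawed in the sense that its initial segments can be compressed. An unrestricted gambler can turn any unbounded amount of compression into unbounded capital. We ask what it takes for the restricted gambler to do the same.
\begin{equation}\label{eq:question}
\parbox{12.5cm}{\em How compressible must a casino sequence be, in order to guarantee that some effective single-sided strategy succeeds on it?}
\end{equation}
Barmpalias, Fang and Lewis-Pye \cite{BFL} observed that the restriction is harmless for computable strategies, since every computable martingale is the product of two single-sided ones. For computably enumerable strategies they distinguished two classes:
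\begin{enumerate}[(i)]
\item mixtures of computable families of martingales which all favor one and the same outcome;
\item single-sided martingales which are mixtures of computable families of arbitrary martingales; these are the single-sided \lce martingales.
\end{enumerate}
Their main result answers \eqref{eq:question} for class (i) in terms of effective Hausdorff dimension. Every sequence of dimension below $1/2$ is beaten by a member of (i), and some sequence of dimension $1/2$ is not. They left open the case of class (ii), and of the larger classes of single-sided \lce supermartingales and of \emph{kastergales}. A kastergale is a \lce supermartingale whose favored outcome is given by a partial computable function; see \cite[\S 7.9]{DH}.

Barmpalias and Liu \cite{BL} then constructed a sequence which is not Martin-L\"of random but on which no kastergale succeeds. This settled a question of Kastermans, and is an analogue of a theorem of Muchnik \cite{Muchnik} on betting at alternate rounds. Their method gives no information about the dimension of the sequence. They asked whether a sequence that resists all single-sided \lce supermartingales, or all kastergales, can have dimension below $1$; see \cite{BL} and \cite[\S\S 1, 2.1]{BL2}. To our knowledge, the least such dimension was only known to lie in $[1/2,1]$.

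\textbf{Our results.}
We show that the answer to their question is negative, already for class (ii). There are two single-sided \lce martingales whose sum $N$ satisfies
\begin{equation}\label{eq:introdim}
\limsup_n \frac{\log N(X\restr_n)}{n}\ \ge\ \frac{(1-\dim X)^2}{8}\qquad\text{for every $X$.}
\end{equation}
So the threshold $1/2$ of \cite{BFL} becomes $1$ on passing from (i) to (ii). The right side of \eqref{eq:introdim} is optimal up to a constant factor.

Dimension is therefore too coarse a scale for \eqref{eq:question}, and we turn to the \emph{deficiency} $n-K(X\restr_n)$, where $K$ is prefix-free complexity. Our main result is an exact test. For each computable nondecreasing $h\colon\Nat\to\Nat$:
\begin{equation}\label{eq:introtest}
\parbox{12.5cm}{\em some $X$ with $n-K(X\restr_n)\ge h(n)-O(1)$ resists all strategies in class {\rm (ii)} if and only if $\sum_n h(n)^2/n^2<\infty$.}
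\end{equation}
The test is the same for single-sided \lce supermartingales and for kastergales. For example, a deficiency of $\sqrt{n/\log n}$ can always be exploited by a single-sided martingale, while a deficiency of $\sqrt{n}/(\log n)^{0.51}$ can be hidden from all kastergales.

If the deficiency is only large infinitely often, we obtain a law of the iterated logarithm. The strategy $N$ succeeds whenever the deficiency infinitely often reaches $6\sqrt{n\log\log n}$. For some $c>0$, there is a sequence whose deficiency infinitely often reaches $c\sqrt{n\log\log n}$ and on which no single-sided \lce supermartingale succeeds.

The positive results form Theorem \ref{thm:pos}, and the matching negative results form Theorem \ref{thm:neg}. The proofs do not use the results of \cite{BFL} or \cite{BL}. The positive side rests on a martingale form of an observation of Coifman and Rochberg \cite{CR} about maximal functions. The negative side borrows three ideas from \cite{BL}: nesting finite games, analyzing the variance of the opponent, and playing many subgames in turn until a budget is spent. What we add is an amplification step whose depth is inversely proportional to the loss, which is what produces the optimal rate.

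\textbf{Outline of the presentation.}
Definitions and basic facts are in \S\ref{sec:prelim}. In \S\ref{sec:pos} we split a small power of any \lce supermartingale into two single-sided \lce martingales, and derive the positive results. In \S\ref{sec:finite} we state the negative results and prove their finite core, which concerns a single block of bits and finitely many kastergales. This is used in \S\ref{sec:neg} to build the required casino sequences. Open problems are collected in \S\ref{sec:concl}.

\section{Monotonous strategies and their enumerations}\label{sec:prelim}

We write $\lambda$ for the empty string and $\sigma\restr_n$ for the first $n$ bits of $\sigma$, with the convention that $\sigma\restr_n=\sigma$ if $n\ge|\sigma|$. For $A\subseteq\str{n}$ let $\mu(A)=2^{-n}|A|$. Logarithms are in base $2$.

A \emph{supermartingale} is a function $M$ from binary strings to the non-negative reals such that $M(\sigma0)+M(\sigma1)\le 2M(\sigma)$ for all $\sigma$. It is a \emph{martingale} if equality always holds. It is \emph{left-c.e.} if its values can be uniformly computably approximated from below, and it \emph{succeeds} on $X$ if $\limsup_n M(X\restr_n)=\infty$. We use Ville's inequality \cite{Ville} in the following form. If $Y\geq 0$ is a supermartingale with respect to a probability measure $Q$, then the $Q$-probability, given $\sigma$, that $Y$ exceeds $s>0$ at or after $\sigma$ is at most $Y(\sigma)/s$.

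\subsection{Single-sided strategies and kastergales}

\begin{defi}[Sided strategies]\label{def:sided}
Let $p$ be a partial function from strings to $\{0,1\}$. A supermartingale $M$ is \emph{$p$-sided} if $M(\sigma i)>M(\sigma)$ implies that $p(\sigma)$ is defined and equal to $i$. If $p$ is constantly $i$ we say that $M$ is \emph{$i$-sided}, or \emph{single-sided}. A \emph{kastergale} is a \lce supermartingale which is $p$-sided for some partial computable $p$. An \emph{index} for finitely many kastergales codes their approximations and their functions $p$.
\end{defi}

For martingales and total $p$ this is the definition in \cite{BFL}. For supermartingales, \cite{BL} requires that $M(\sigma i)\le M(\sigma(1-i))$ unless $p(\sigma)=i$, which implies our condition. Our positive results produce martingales and our negative results apply to the wider class, so all of them hold under either convention.

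The $p$-sided \lce supermartingales are closed under positive rational multiples, under effective sums with finite initial capital, and under $M\mapsto\min\{1,M\}$. The next two lemmas are versions of standard facts \cite[\S 6.3]{DH}.

\begin{lem}[Savings]\label{lem:save}
For each $p$-sided \lce supermartingale $M$ there is another one, $M'$, such that $M'(\lambda)\le M(\lambda)$ and $\lim_n M'(X\restr_n)=\infty$ for each $X$ on which $M$ succeeds.
\end{lem}
\begin{proof}
For $c\in\Nat$ let $M^c(\sigma)=c$ if $M(\rho)>c$ for some $\rho\preceq\sigma$, and $M^c(\sigma)=M(\sigma)$ otherwise. This function is \lce uniformly in $c$. In the first case $M^c(\sigma i)=M^c(\sigma)$, and in the second $M^c(\sigma i)\le M(\sigma i)$, for both $i$. So $M^c$ is a $p$-sided supermartingale. Let $M'=\sum_{j\ge1}2^{-j}M^{4^j}$.
\end{proof}

\begin{lem}[Optimal single-sided strategies]\label{lem:opt}
For each $i<2$ there is an $i$-sided \lce supermartingale $U_i$ with $U_i(\lambda)\le1$, such that every $i$-sided \lce supermartingale is $O(U_i)$.
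\end{lem}
\begin{proof}
Let $i=0$; the other case is symmetric. Given a computable nondecreasing sequence $(f_s)$ of finitely supported non-negative rational functions, let $\hat f_s$ be the least $0$-sided supermartingale above $f_s$. It is finitely supported, and is computed by the backward recursion
\[
\hat f_s(\sigma)=\max\big\{f_s(\sigma),\ \hat f_s(\sigma1),\ (\hat f_s(\sigma0)+\hat f_s(\sigma1))/2\big\}.
\]
Take the supremum of the $\hat f_s$ over the stages with $\hat f_s(\lambda)\le1$. Doing this for all $(f_s)$ yields an effective list of the $0$-sided \lce supermartingales with initial capital at most $1$. Let $U_0$ be their sum with weights $2^{-j}$, $j\geq 1$.
\end{proof}

\subsection{Deficiency and effective dimension}

Let $D(\sigma)=|\sigma|-K(\sigma)$. By \cite{Mayordomo} and \cite{AHLM}, the effective Hausdorff and packing dimensions of $X$ are
\[
\dim X=\liminf_n \frac{K(X\restr_n)}{n}\qquad\text{and}\qquad \Dim X=\limsup_n \frac{K(X\restr_n)}{n}.
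\]
An unrestricted strategy converts deficiency into capital:
\begin{equation}\label{eq:univ}
\mathbf M(\sigma):=2^{|\sigma|}\sum_{\tau\succeq\sigma}2^{-K(\tau)}
\quad\text{is a \lce supermartingale with $\mathbf M(\lambda)\le1$ and $\mathbf M\ge 2^{D}$.}
\end{equation}

\section{The power of single-sided \lce martingales}\label{sec:pos}

\begin{thm}[Monotonous betting on compressible sequences]\label{thm:pos}
There are a $0$-sided \lce martingale $N_0$ and a $1$-sided \lce martingale $N_1$ such that $N=N_0+N_1$ has the following properties, for every $X$.
\begin{enumerate}[\rm(a)]
\item $\limsup_n \frac1n\log N(X\restr_n)\ge(1-\dim X)^2/8$. In particular, $N$ succeeds on $X$ if $\dim X<1$.
\item $N$ succeeds on $X$ if $D(X\restr_n)\ge6\sqrt{n\log\log n}$ for infinitely many $n$.
\item $N$ succeeds on $X$ if $D(X\restr_n)\ge h(n)-O(1)$ for some computable nondecreasing $h\colon\Nat\to\Nat$ with $\sum_n h(n)^2/n^2=\infty$.
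\end{enumerate}
\end{thm}

Whenever $N$ succeeds on $X$, so does one of $N_0,N_1$.

\subsection{An enumerable single-sided decomposition}

The factorization of a martingale in \cite{BFL} involves division, so it does not preserve enumerability. We replace it by the following idea. A gambler who always stakes a small fraction $\theta$ of her capital on $0$ can add any further bet of relative size below $\theta$, on either outcome, and still favor $0$. If a partner does the same on $1$, their fixed bets cancel up to a loss of order $\theta^2$ per round. It remains to turn $\mathbf M$, in a monotone way, into a strategy with small relative bets. For this we use the $\theta$th power of its running maximum. The estimate \eqref{eq:A1} below is the martingale form of the fact that small powers of maximal functions are $A_1$ weights \cite{CR}.

A \emph{schedule} is a finite sequence $a=(a_1,\dots,a_m)$ of non-negative rationals with sum at most $1/4$. For $t\geq 0$ we put $\theta_t=\sum_{n>t}a_n$.

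\begin{lem}[Approximate single-sided decomposition]\label{lem:decomp}
Let $M$ be a positive \lce supermartingale with $M(\lambda)\le1$. Uniformly in a schedule $a$, there are a $0$-sided \lce martingale $N^a_0$ and a $1$-sided \lce martingale $N^a_1$, each with initial capital at most $4/3$, such that
\[
\sqrt{N_0^a(\sigma)N_1^a(\sigma)}\ \ge\ e^{-\sum_t\theta_t^2}\cdot\prod_{n\le m}M(\sigma\restr_n)^{a_n}\qquad\text{for all $\sigma$.}
\]
\end{lem}
\begin{proof}
Let $\beta_t=\theta_t/(1-\theta_t)$, so that $\beta_t\le1/3$. Let $H_0$ be the computable martingale with
\[
H_0(\lambda)=1,\qquad H_0(\sigma0)=(1+\beta_{|\sigma|})H_0(\sigma),\qquad H_0(\sigma1)=(1-\beta_{|\sigma|})H_0(\sigma).
\]
Let $Q$ be the probability measure with $Q(\sigma)=2^{-|\sigma|}H_0(\sigma)$. Then $Y=M/H_0$ is a \lce supermartingale with respect to $Q$. Define
\[
Y^*(\sigma)=\max_{\rho\preceq\sigma}Y(\rho)\qquad\text{and}\qquad P(\sigma)=\prod_{n\le m}Y^*(\sigma\restr_n)^{a_n}.
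\]
The function $P$ is left-c.e., does not decrease when its argument is extended, and depends only on the first $m$ bits. Let $G(\sigma)$ be the $Q$-expectation of $P(x)$ over $x\in\str{m}$, given $\sigma$; for $|\sigma|\ge m$ this is $P(\sigma)$. Then $G$ is a \lce martingale with respect to $Q$, so $N_0^a:=H_0G$ is a \lce martingale.

We claim that for $|\sigma|=t$,
\begin{equation}\label{eq:A1}
P(\sigma)\le G(\sigma)\le\frac{P(\sigma)}{1-\theta_t}.
\end{equation}
The first inequality is clear, and so is the second if $t\ge m$. Let $t<m$, and for $x\succeq\sigma$ of length $m$ put $Z(x)=Y^*(x)/Y^*(\sigma)\geq 1$. The factors of $P(x)$ and $P(\sigma)$ with $n\le t$ agree, so $P(x)\le P(\sigma)Z(x)^{\theta_t}$. By Ville's inequality $Q(Z>s\mid\sigma)\le1/s$ for $s\ge1$. Hence
\[
\Ex_Q\big[Z^{\theta_t}\mid\sigma\big]\le1+\int_1^\infty\theta_ts^{\theta_t-2}\,ds=\frac1{1-\theta_t},
\]
which proves \eqref{eq:A1}. Since $1+\beta_t=1/(1-\theta_t)$ and $G(\sigma0)\ge P(\sigma0)\ge P(\sigma)$, we get
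\[
N_0^a(\sigma0)=\frac{H_0(\sigma)G(\sigma0)}{1-\theta_t}\ \ge\ \frac{H_0(\sigma)P(\sigma)}{1-\theta_t}\ \ge\ H_0(\sigma)G(\sigma)=N_0^a(\sigma).
\]
So the martingale $N_0^a$ is $0$-sided. By \eqref{eq:A1} we also have $N_0^a(\lambda)\le4/3$ and
\begin{equation}\label{eq:lowerN}
N_0^a(\sigma)\ge H_0(\sigma)\prod_{n\le m}\Big(\frac{M(\sigma\restr_n)}{H_0(\sigma\restr_n)}\Big)^{a_n}.
\end{equation}
Define $H_1$ and $N_1^a$ in the same way, exchanging the two outcomes. For each $\rho$ we have $H_0(\rho)H_1(\rho)=\prod_{t<|\rho|}(1-\beta_t^2)\le1$. Multiplying \eqref{eq:lowerN} by its counterpart therefore gives
\[
N_0^a(\sigma)N_1^a(\sigma)\ge\prod_t(1-\beta_t^2)\cdot\prod_{n\le m}M(\sigma\restr_n)^{2a_n}.
\]
Finally, $-\ln(1-\beta_t^2)\le\beta_t^2/(1-\beta_t^2)=\theta_t^2/(1-2\theta_t)\le2\theta_t^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

Apply Lemma \ref{lem:decomp} to the supermartingale $\mathbf M$ of \eqref{eq:univ}, and let $N_i=\sum_a2^{-K(a)}N_i^a$, where $a$ ranges over all schedules. This is an $i$-sided \lce martingale, and for all $a$ and $\sigma$,
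\begin{equation}\label{eq:master}
\log N(\sigma)\ \ge\ \sum_na_nD(\sigma\restr_n)-2\sum_t\theta_t^2-K(a).
\end{equation}
If the only non-zero entry of $a$ is $a_m=\alpha$, then $\sum_t\theta_t^2=\alpha^2m$.

For (a), let $\delta=1-\dim X=\limsup_n D(X\restr_n)/n$, and fix a rational $\alpha\in[0,1/4]$. The schedule with the single entry $a_n=\alpha$ gives
\[
\log N(X\restr_n)\ge\alpha D(X\restr_n)-2\alpha^2n-O(\log n).
\]
So the upper limit in (a) is at least $\alpha\delta-2\alpha^2$. Now let $\alpha$ tend to $\delta/4$.

For (b), let $n$ be large with $D(X\restr_n)\ge6\sqrt{n\log\log n}$, and let $2^{i-1}<n\le2^i$. Use the schedule with the single entry $a_{2^i}=\alpha$, where $\alpha=(1+o(1))\sqrt{2^{-i}\log i}$ is a rational computed from $i$. Then $K(a)\le2\log i+O(1)$, and \eqref{eq:master} gives
\[
\log N(X\restr_n)\ge\big(6/\sqrt2-2-2-o(1)\big)\log i.
\]
This is unbounded, since $6/\sqrt2>4$.

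For (c), let $g(n)=\min\{h(n),\lfloor n^{2/3}\rfloor\}$ and $S_m=\sum_{1\le n\le m}g(n)^2/n^2$. Then $S_m\to\infty$. This is clear if $g(n)=h(n)$ for almost all $n$. Otherwise $g(n)=\lfloor n^{2/3}\rfloor$ for infinitely many $n$, and for these $S_{2n}\ge g(n)^2/(4n)$, because $g$ is nondecreasing.

Given $j$, let $m$ be least with $S_m\ge j$, and put $a_n=g(n)/(16n^2)$ for $1\le n\le m$. This is a schedule since $\sum_n n^{-4/3}\le4$, and $K(a)\le2\log j+O(1)$. Next,
\[
\sum_t\theta_t^2=\sum_{n,n'}a_na_{n'}\min\{n,n'\}\le2\sum_nna_n\theta_{n-1}\le2\Big(\sum_nn^2a_n^2\Big)^{1/2}\Big(\sum_t\theta_t^2\Big)^{1/2}.
\]
This yields the dual form of Hardy's inequality, $\sum_t\theta_t^2\le4\sum_nn^2a_n^2=S_m/64$. By \eqref{eq:master},
\[
\log N(X\restr_m)\ge\frac{S_m}{16}-\frac{S_m}{32}-2\log j-O(1)\ge\frac j{32}-2\log j-O(1).
\]
So $N$ succeeds on $X$. \qed

\section{The limits of monotonous betting}\label{sec:finite}

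Each clause of Theorem \ref{thm:pos} has a converse, even for more general strategies.

\begin{thm}[Compressible sequences that resist monotonous betting]\label{thm:neg}\
\begin{enumerate}[\rm(a)]
\item There is a constant $C$ such that for each $\delta\in(0,1)$ there is an $X$ with $\Dim X\le1-\delta$ and $\limsup_n\frac1n\log M(X\restr_n)\le C\delta^2$ for all single-sided \lce supermartingales $M$.
\item There are $c>0$ and $X$ such that $D(X\restr_n)\ge c\sqrt{n\log\log n}$ for infinitely many $n$, and no single-sided \lce supermartingale succeeds on $X$. For each $f(n)=o(\sqrt{n\log\log n})$ there is an $X$ such that $D(X\restr_n)\ge f(n)$ for infinitely many $n$, and no kastergale succeeds on $X$.
\item If $h\colon\Nat\to\Nat$ is nondecreasing and $\sum_nh(n)^2/n^2<\infty$, there is an $X$ with $D(X\restr_n)\ge h(n)-O(1)$ on which no kastergale succeeds.
\end{enumerate}
\end{thm}

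Clauses (c) of the two theorems combine into the test \eqref{eq:introtest}.

\begin{coro}[The exact test]\label{cor:test}
Let $h\colon\Nat\to\Nat$ be computable and nondecreasing, and let $\mathcal C$ be any class of kastergales that contains the single-sided \lce martingales. There is an $X$ with $K(X\restr_n)\le n-h(n)+O(1)$ on which no member of $\mathcal C$ succeeds if and only if $\sum_nh(n)^2/n^2<\infty$.
\end{coro}

We derive Theorem \ref{thm:neg} from a statement about one block of bits. An \emph{$r$-team} is a tuple $M=(M_1,\dots,M_r)$ of kastergales with values in $[0,1]$; we write $p_j$ for the partial computable function of $M_j$. We measure the capital of a team by the concave potential
\[
\Phi(v)=\sum_{j\le r}\big(v_j-v_j^2/4\big)\quad\text{for $v\in[0,1]^r$,}\qquad\qquad\Phi_M(\sigma)=\Phi(M(\sigma)).
\]

\begin{lem}[Compressible extensions]\label{lem:key}
For each $r$ there is a constant $C_r$ with the following property. For each $r$-team $M$ with index $e$, each $\sigma$, each $n\ge2$ and each integer $k\in[1,n]$, there is a $\tau\in\str{n}$ such that
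\[
\Phi_M(\sigma\tau)\le\Phi_M(\sigma)+C_r\,\frac{k^2}{n}\qquad\text{and}\qquad K(\tau\mid\sigma,e)\le n-k+C_r\log n.
\]
\end{lem}

The rest of this section proves Lemma \ref{lem:key}. We fix $r$, and allow constants to depend on it.

\subsection{Idea and plan for the proof of Lemma \ref{lem:key}}

The potential takes values in $[0,3r/4]$, and
\begin{equation}\label{eq:slope}
\text{$\Phi$ is increasing in each coordinate, with slope between $1/2$ and $1$.}
\end{equation}
Moreover $\Phi(v)=\Phi(z)+\nabla\Phi(z)\cdot(v-z)-\ntwo{v-z}^2/4$. So if $Z$ is a random vector in $[0,1]^r$ and $\Ex Z\le z\in[0,1]^r$ coordinatewise, then
\begin{equation}\label{eq:jensen}
\Ex\,\Phi(Z)\le\Phi(z)-\tfrac14\Ex\ntwo{Z-z}^2.
\end{equation}
In particular $\Phi_M$ is a supermartingale. By \eqref{eq:slope} it is left-c.e. Also, if $\Phi(v)\le1/2$ then all coordinates of $v$ are below $1$.

To compress an extension with low potential, we enumerate a small set that contains one. The following notion is a variant of the finite game of \cite{BL}.

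\begin{defi}[Sieves]
Let $u,L\geq 0$ be rationals. An \emph{$(n,u,L)$-sieve} is an algorithm which, given an index of an $r$-team $M$, a string $\sigma$ and a rational $d$, enumerates a set $A(\sigma,d)\subseteq\str{n}$ with $\mu(A(\sigma,d))\le u$, such that
\begin{equation}\label{eq:sieve}
\text{if $\Phi_M(\sigma\tau)>d$ for all $\tau\in A(\sigma,d)$, then $\Phi_M(\sigma)>d-L$.}
\end{equation}
We call $n$ its \emph{depth}, $u$ its \emph{cost} and $L$ its \emph{loss}.
\end{defi}

Enumerating all of $\str{n}$ is an $(n,1,0)$-sieve, since $\Phi_M$ is a supermartingale. Enumerating only the string $0$ is a $(1,1/2,r)$-sieve, since $0\le\Phi_M<r$. Sieves can be nested, as in \cite{BL}:
\begin{equation}\label{eq:nest}
\text{an $(n,u,L)$-sieve and an $(n',u',L')$-sieve yield an $(n+n',uu',L+L')$-sieve.}
\end{equation}
Indeed, enumerate the strings $\tau\tau'$ with $\tau\in A(\sigma,d-L')$ and $\tau'\in A'(\sigma\tau,d)$, and apply \eqref{eq:sieve} twice. In particular, the depth of a sieve can be increased freely.

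Our goal is an $(n,1/2,O(1/n))$-sieve. We obtain it by repeatedly reducing the loss at the price of a little extra cost.

\begin{lem}[Amplification]\label{lem:amp}
There are constants $C$ and $\eta\leq 1/32$, with $\eta$ a power of $2$, such that from an $(n,u,L)$-sieve with $0<L\le2r$ we can effectively obtain an $(n+m,\ u+\eta,\ (1-10\eta)L)$-sieve with $m\le C/L$.
\end{lem}

The plan is to run the given sieve above every string of length $m$, and to look at the capital that the team reveals in response. If this capital has a large variance, then concavity already gives the required gain. Otherwise the revealed bets are very small on some window of consecutive levels. In that window we follow paths on which each member of the team is wrong several times, and force the team to add capital there. Additional capital at the end of such a path is expensive, because a kastergale cannot gain on an outcome that it does not favor.

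\subsection{Fixing the parameters}

We use the following values.
\begin{center}
\begin{tabular}{ll}
\toprule
$b=8r$ & length of the paths on which each member is wrong $8$ times\\
$\ell=b+2^b$ & length of a window\\
$\eta=2^{1-\ell}$ & additional cost\\
$q=\lceil10\cdot4^b\,rb/(\eta L)\rceil$ & number of candidate windows\\
$m=(q+1)\ell$ & additional depth\\
\bottomrule
\end{tabular}
\end{center}
Since $L\le2r$, we have $m\le C/L$ for a constant $C$.

Given a team, a string $\rho$ and a stage $s$, define the \emph{pattern} $\pi\in\str{b}$ of $\rho$ at stage $s$ bit by bit. For $i<b$ and $j=1+(i\bmod r)$, let $\pi(i)=1$ if $p_j(\rho(\pi\restr_i))$ has converged to $0$ by stage $s$, and let $\pi(i)=0$ otherwise. When the pattern changes, its first changed bit goes from $0$ to $1$. So it increases lexicographically, and takes at most $2^b$ values. The final pattern $\pi$ has the property that
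\begin{equation}\label{eq:wrong}
\parbox{12.5cm}{for each $j\le r$ there are at least $8$ positions $i<b$ at which $p_j(\rho(\pi\restr_i))$ is undefined or differs from $\pi(i)$.}
\end{equation}

\subsection{Construction and verification for Lemma \ref{lem:amp}}

Let $M$, $\sigma$, $d$ be given, and let $A$ be the given sieve. To simplify the notation we take $\sigma=\lambda$; in general, replace $M(y)$ and $p_j(y)$ by $M(\sigma y)$ and $p_j(\sigma y)$. If $d\le L/2$ then $d-(1-10\eta)L<0$, and we need not enumerate anything. So assume that $d>L/2$.

\textbf{Construction, first pass.}
For each $x\in\str{m}$ enumerate all $x\tau$ with $\tau\in A(x,d)$. Meanwhile, search for rational vectors $v(x)\in[0,1]^r$, for $x\in\str{m}$, such that the approximation to $M$ shows that $v(x)\le M(x)$, and
\begin{equation}\label{eq:v}
d-L<\Phi(v(x))<d-L/2.
\end{equation}
Suppose that these are found. For $|y|\le m$ let $V(y)$ be the average of $v(x)$ over the $x\succeq y$, and for $|y|<m$ let $w(y)=V(y1)-V(y)$ be the vector of wagers of $V$. Put
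\[
\Delta_s=2^{-s}\sum_{|y|=s}\ntwo{w(y)}^2,\qquad\qquad\Delta=\sum_{s<m}\Delta_s=2^{-m}\sum_{|x|=m}\ntwo{v(x)-V(\lambda)}^2.
\]
The last equality is the orthogonality of martingale differences. These numbers are rational. If $\Delta\ge40\eta L$, there is no second pass.

\textbf{Construction, second pass.}
If $\Delta<40\eta L$, choose $t\in\{\ell,2\ell,\dots,q\ell\}$ with $\sum_{t\le s<t+\ell}\Delta_s\le40\eta L/q$. For $|y|\le m$ and $|\rho|=t$ define
\[
R(y)=M(y)-V(y)\qquad\text{and}\qquad\omega(\rho)=\sum_{|\xi|<b}\none{w(\rho\xi)}.
\]
Each coordinate of $R$ is a non-negative \lce supermartingale on the strings of length at most $m$.

To \emph{select} a string of length $t+\ell$ means to enumerate all its extensions of length $m+n$. Let $\kappa(\rho)$ be $2^{-\ell}$ times the number of extensions of $\rho$ selected so far. We treat the strings $\rho\in\str{t}$ one at a time, each in rounds $i=0,1,\dots$ as follows.
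\begin{quote}
In round $i$, let $\pi$ be the current pattern of $\rho$, and select $2^i$ extensions of $\rho\pi$. Wait until either the pattern of $\rho$ changes, or the approximation to $M$ shows that
\begin{equation}\label{eq:finish}
\none{R(\rho)}+\omega(\rho)>64L\cdot\kappa(\rho).
\end{equation}
In the first case go to the next round. In the second case $\rho$ is \emph{finished}.
\end{quote}
After finishing a string, end the second pass if $2^{-t}\sum_\rho\kappa(\rho)\ge\eta/2$. Otherwise go to the next string. Different rounds for $\rho$ use different patterns, so $i<2^b=\ell-b$, and there are always enough strings to select.

\textbf{Verification of the cost.}
The first pass enumerates a set of measure at most $u$. When the treatment of a string begins, the second pass has spent less than $\eta/2$, and this treatment adds at most $2^{-t}\le\eta/2$. So the cost is at most $u+\eta$, whether or not the searches terminate.

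\textbf{Verification of the loss.}
Assume that $\Phi_M>d$ on all enumerated strings. We must show that $\Phi_M(\lambda)>d-L+10\eta L$.

By \eqref{eq:sieve} we have $\Phi_M(x)>d-L$ for each $x\in\str{m}$. So the vectors $v(x)$ are found. Indeed, if $d<L$ the zero vector satisfies \eqref{eq:v}. Otherwise, by continuity, \eqref{eq:v} is satisfied by $\alpha M(x)$ for some $\alpha\in(0,1)$, and hence by a rational vector slightly below it. By \eqref{eq:jensen} and \eqref{eq:v},
\begin{equation}\label{eq:base}
\Phi(V(\lambda))>d-L+\Delta/4.
\end{equation}
Since $M(\lambda)\ge V(\lambda)$, we are done if $\Delta\ge40\eta L$. So suppose that the second pass takes place.

First we show that each round ends. It suffices to prove \eqref{eq:finish} in a round $i$ whose pattern $\pi$ is final. If $x\in\str{m}$ extends a selected string, then all its extensions of length $m+n$ are enumerated, so $\Phi_M(x)>d$. By \eqref{eq:slope} and \eqref{eq:v} we get $\none{R(x)}>L/2$. As $\none{R}$ is a supermartingale,
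\begin{equation}\label{eq:top}
\none{R(\rho\pi)}>2^{i}\cdot 2^{b-\ell}\cdot L/2.
\end{equation}
For each $j$, each $y$ of length below $m$ and each bit $o$ we have $R_j(y)\ge R_j(yo)/2$. If $p_j(y)$ is undefined or differs from $o$, then $M_j(y)\ge M_j(yo)$, which gives
\[
R_j(y)\ge R_j(yo)-|w_j(y)|.
\]
Apply these inequalities along the path from $\rho$ to $\rho\pi$, using the second one at the $8$ positions given by \eqref{eq:wrong}. Summing over $j$ and using \eqref{eq:top}, we obtain
\[
\none{R(\rho)}+\omega(\rho)\ge2^{8-b}\none{R(\rho\pi)}>64L\cdot2^{i+1-\ell}.
\]
Since $\kappa(\rho)<2^{i+1-\ell}$ in round $i$, this proves \eqref{eq:finish}.

So every string that is treated gets finished. Each finished string has $\kappa(\rho)\ge2^{-\ell}=\eta/2$, so the second pass ends, with $2^{-t}\sum_\rho\kappa(\rho)\ge\eta/2$. By the Cauchy--Schwarz inequality and the choice of $t$ and $q$,
\[
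2^{-t}\sum_{|\rho|=t}\omega(\rho)\le\sum_{s<b}2^s\sqrt{r\Delta_{t+s}}\le2^b\sqrt{rb\cdot40\eta L/q}\le2\eta L.
\]
Summing \eqref{eq:finish} over the finished strings now gives
\[
\none{R(\lambda)}\ge2^{-t}\sum_{|\rho|=t}\none{R(\rho)}\ge32\eta L-2\eta L=30\eta L.
\]
By \eqref{eq:slope} and \eqref{eq:base}, $\Phi_M(\lambda)\ge\Phi(V(\lambda))+\none{R(\lambda)}/2>d-L+15\eta L$. This proves Lemma \ref{lem:amp}. \qed

\subsection{Proof of Lemma \ref{lem:key}}

Let $L_i=r4^{-i}$. We effectively define an $(n_i,1/2,L_i)$-sieve for each $i$, starting from the $(1,1/2,r)$-sieve.

Nesting the $i$th sieve with itself gives a $(2n_i,1/4,2L_i)$-sieve. Apply Lemma \ref{lem:amp} to it $1/(4\eta)$ times in succession. The cost becomes $1/2$. The loss is multiplied by $(1-10\eta)^{1/(4\eta)}$, which lies between $e^{-5}$ and $e^{-5/2}$. So the final loss is below $L_i/4=L_{i+1}$, while all intermediate losses are at least $2e^{-5}L_i$. Hence $n_{i+1}\le2n_i+C'4^i$ for an integer constant $C'\ge1$. By induction, $n_i\le C'4^i$.

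Given $n\geq 1$, take the largest $i$ with $C'4^i\le n$, or $i=0$ if there is none, and increase the depth of the $i$th sieve to $n$. This is an $(n,1/2,C''/n)$-sieve, where $C''=4rC'$. Given $1\le k\le n$, nest $k$ such sieves of depth $\lfloor n/k\rfloor\ge n/(2k)$, and increase the depth to $n$. Uniformly in $n$ and $k$, we obtain
\[
\text{an $(n,2^{-k},L)$-sieve $A$ with $L=2C''k^2/n$.}
\]
Let $d$ be the least multiple of $1/n$ with $d\ge\Phi_M(\sigma)+L$. By \eqref{eq:sieve}, some $\tau\in A(\sigma,d)$ satisfies
\[
\Phi_M(\sigma\tau)\le d\le\Phi_M(\sigma)+(2C''+1)k^2/n.
\]
Given $\sigma$ and $e$, this $\tau$ is determined by the integers $n,k,nd$, which take $O(\log n)$ bits, and by its position in the enumeration of $A(\sigma,d)$, which takes $n-k$ bits. \qed

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

For the constructions against all kastergales, fix a (non-effective) list of the kastergales with initial capital at most $1$, and let $F_1,F_2,\dots$ be the results of applying Lemma \ref{lem:save} to them. Then
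\begin{equation}\label{eq:suffices}
\text{if $\liminf_nF_j(X\restr_n)<\infty$ for all $j$, then no kastergale succeeds on $X$.}
\end{equation}
So we only need to control the capital at the ends of our blocks.

\subsection{The convergent case of the test: clause (c)}

Let $k_i=h(2^{i+2})+\lceil2^{i/3}\rceil$. Since $h$ is nondecreasing,
\[
\frac{h(2^i)^2}{2^i}\le4\sum_{2^i\le n<2^{i+1}}\frac{h(n)^2}{n^2},\qquad\text{and hence}\qquad\sum_i\frac{k_i^2}{2^i}<\infty.
\]
We choose numbers $1\le i_1<i_2<\cdots$. They determine the $r$-teams
\[
M^{(r)}=\Big(\min\big\{1,\ 2^{-2^{i_j}-j-3}F_j\big\}\Big)_{j\le r}.
\]
Once $i_1,\dots,i_{r-1}$ are fixed, an index $e_r$ of $M^{(r)}$ is a computable function of $i_r$. So we may take $i_r$ so large that $K(e_r)\le i_r$ and
\[
C_r\sum_{i\ge i_r}\frac{k_i^2}{2^i}\le2^{-r-3},\qquad\text{and}\qquad k_i\le2^i,\quad(C_r+3)\,i\le2^{i/3}\quad\text{for all $i\ge i_r$.}
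\]

\textbf{Construction.}
We define strings $\sigma_i$ of length $2^i$ for $i\ge i_1$, the first one being arbitrary. For $i_r\le i<i_{r+1}$ let $\sigma_{i+1}=\sigma_i\tau_i$, where $\tau_i$ is given by Lemma \ref{lem:key} for $M^{(r)}$, $\sigma_i$, $n=2^i$ and $k=k_i$. Let $X$ be the limit of the $\sigma_i$.

\textbf{Verification.}
Since $F_r(\sigma)\le2^{|\sigma|}$, adding the $r$th member at $\sigma_{i_r}$ increases the potential by at most $2^{-r-3}$. The blocks that use $M^{(r)}$ increase it by at most $2^{-r-3}$ in total. So the potential of the current team is at most $1/4$ at each $\sigma_i$, and all its coordinates are below $1$. Hence each $F_j$ is bounded on the $\sigma_i$, and \eqref{eq:suffices} applies.

Let $2^{i+1}\le n<2^{i+2}$ with $i_r\le i<i_{r+1}$. We can describe $X\restr_n$ by giving $n$, the bits of $\sigma_i$, the index $e_r$, a description of $\tau_i$ from $\sigma_i$ and $e_r$, and the remaining bits. Thus, with an absolute constant in the error term,
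\[
K(X\restr_n)\le n-k_i+(C_r+3)\,i+O(1)\le n-h(n)+O(1).\tag*{\qed}
\]

\subsection{Speed of success: clause (a)}

We need a multiplicative form of Lemma \ref{lem:key}.

\begin{lem}[Growth along compressible blocks]\label{lem:growth}
For each $r$ there are $c_r>0$ and $n_r\geq 2$ with the following property. Let $R_1,\dots,R_r$ be kastergales with index $e$ and initial capitals at most a rational $\delta>0$, and let $n\ge n_r$. Then there is an infinite sequence $Y$ such that for all $T$ and all $j\le r$,
\[
R_j(Y\restr_{Tn})\le(4r)^T\delta\qquad\text{and}\qquad K(Y\restr_{Tn}\mid e,\delta,T)\le T(n-c_r\sqrt n)+O(1),
\]
where the constant in the error term depends only on $r$.
\end{lem}
\begin{proof}
Suppose that $\sigma=Y\restr_{Tn}$ is defined and satisfies the first inequality. The team with members $\min\{1,(4r)^{-T-1}\delta^{-1}R_j\}$ has potential at most $1/4$ at $\sigma$. Apply Lemma \ref{lem:key} to it with $k=\lfloor\sqrt{n/(4C_r)}\rfloor$, and let $Y\restr_{(T+1)n}=\sigma\tau$. The potential at $\sigma\tau$ is at most $1/2$, so $R_j(\sigma\tau)\le(4r)^{T+1}\delta$. For suitable $c_r$ and $n_r$, the description of $\tau$ has length at most $n-c_r\sqrt n$. The indices of the successive teams are computable from $e$ and $\delta$, so we can concatenate these descriptions and decode them in order.
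\end{proof}

Let $\delta\in(0,1)$ and $n=\lfloor(c_2/\delta)^2\rfloor$. Suppose that $n\ge n_2$. Apply Lemma \ref{lem:growth} to $U_0,U_1$ of Lemma \ref{lem:opt}, with the bound $1$ on the initial capitals, and let $X$ be the resulting sequence. Then $\Dim X\le1-c_2/\sqrt n\le1-\delta$. Also $U_i(X\restr_m)\le2^n8^{m/n}$ for all $m$. So every single-sided \lce supermartingale has exponential growth rate at most $3/n\le6\delta^2/c_2^2$ along $X$.

If $n<n_2$ then $\delta^2n_2/c_2^2>1$. Since no supermartingale has growth rate above $1$, any computable $X$ will do, provided that $C\ge n_2/c_2^2$. \qed

\subsection{The iterated logarithm: clause (b)}

When we only need to compress infinitely often, we can wait for a scale at which the capital of the team is almost constant. There we subtract the constant part. What remains is so small that it may be allowed to grow by a large factor.

\begin{lem}[Compression at a quiet scale]\label{lem:quiet}
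For each $r$ there is a $c'_r>0$ such that for each $r$-team $M$, each $\sigma$ and each $\epsilon>0$, there are arbitrarily long $\xi\succ\sigma$ with
\[
\Phi_M(\xi)\le\Phi_M(\sigma)+\epsilon\qquad\text{and}\qquad D(\xi)\ge c'_r\sqrt{|\xi|\log\log|\xi|}.
\]
\end{lem}
\begin{proof}
Let $T$ be a large integer, and put $B=4(r+1)$, $\delta=B^{-2T}$ and $\gamma=\delta^3/8$. Since $\Phi_M$ is a supermartingale, any string can be extended to any greater length without increasing $\Phi_M$.

\emph{Finding the scale.}
Start with some $\rho\succeq\sigma$ of length $T2^T$ with $\Phi_M(\rho)\le\Phi_M(\sigma)$. As long as $\rho$ has an extension of length at most $2|\rho|$ with potential at most $\Phi_M(\rho)-\gamma$, replace $\rho$ by such an extension of length exactly $2|\rho|$. This happens at most $r/\gamma$ times. Let $m$ be the length of the final $\rho$, and let $z=M(\rho)$. Then $\Phi(z)\le\Phi_M(\sigma)$ and
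\begin{equation}\label{eq:quiet}
\Phi_M(\rho y)>\Phi(z)-\gamma\qquad\text{whenever $|y|\le m$.}
\end{equation}
Also $T$ divides $m$, and $T2^T\le m\le T2^{T+r/\gamma}$. So for large $T$,
\begin{equation}\label{eq:loglog}
\log\log(2m)\le7T\log B.
\end{equation}

Say that $x\in\str{m}$ \emph{drops} if $M_j(\rho y)<z_j-\delta$ for some $j$ and some $y\preceq x$. For a uniformly random $x$, let $Z=M(\rho y)$, where $y$ is the shortest such prefix, or $y=x$ if there is none. Then $\Ex Z\le z$, by optional stopping. By \eqref{eq:jensen} and \eqref{eq:quiet}, $\Ex\ntwo{Z-z}^2<4\gamma$. So the strings that drop have measure less than $4\gamma/\delta^2=\delta/2$.

\emph{Subtracting the constant part.}
Let $g_j$ be the integer multiple of $\delta$ with $z_j-2\delta\le g_j<z_j-\delta$; it may be negative. Enumerate the $x\in\str{m}$ such that $M_j(\rho y)>g_j$ for all $j$ and all $y\preceq x$, until a set $E$ of measure at least $1-\delta/2$ has appeared. This happens, since every string that does not drop qualifies.

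Call a string \emph{safe} if it is a prefix of a member of $E$. A \emph{stop} is a minimal string $y$ of length below $m$ such that $y0$ or $y1$ is not safe. The stops form a prefix-free set. At least half of the extensions in $\str{m}$ of each stop lie outside $E$, so the sequences that extend a stop have measure at most $\delta$.

For any string $y$, let $\hat y$ be the stop that is a prefix of $y$, if there is one, and let $\hat y=y\restr_m$ otherwise. No proper prefix of $\hat y$ is a stop, so $\hat y$ is safe. Hence the functions
\[
R_j(y)=M_j(\rho\hat y)-g_j\qquad(j\le r)
\]
are positive. Each is a stopped copy of $M_j$ minus a constant, so it is a kastergale, with the function $y\mapsto p_j(\rho y)$. Let $R_{r+1}(y)$ be the conditional probability, given $y$, of extending a stop. This is a computable rational-valued martingale, so it is also a kastergale. All $r+1$ initial capitals are at most $2\delta$. An index for these kastergales is computable from $\rho$, $T$, the $g_j$ and an index of $M$.

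\emph{Compressing.}
Apply Lemma \ref{lem:growth} to $R_1,\dots,R_{r+1}$ with the bound $2\delta$ and block length $n=m/T\ge2^T$. Let $x$ consist of the first $T$ blocks, and let $\xi=\rho x$. Then $R_j(x)\le2B^{-T}<1$ for all $j\le r+1$. The case $j=r+1$ shows that $x$ extends no stop. So $M_j(\xi)=g_j+R_j(x)\le z_j+2B^{-T}$ for $j\le r$. By \eqref{eq:slope},
\[
\Phi_M(\xi)\le\Phi_M(\sigma)+2rB^{-T}.
\]
The numbers $T$ and $g_j$ can be described with $O(T)=O(\log m)$ bits. Therefore
\[
K(\xi)\le m+T(n-c_{r+1}\sqrt n)+O(\log m)=2m-c_{r+1}\sqrt{mT}+O(\log m),
\]
where the constant in the error term depends on $M$ but not on $T$. By \eqref{eq:loglog}, the lemma holds for all large $T$ with $c'_r=c_{r+1}/\sqrt{15\log B}$.
\end{proof}

For the first statement of clause (b), let $U'_0,U'_1$ be obtained from $U_0,U_1$ by Lemma \ref{lem:save}. The $2$-team with members $\min\{1,U'_i/8\}$ has initial potential at most $1/4$. Apply Lemma \ref{lem:quiet} repeatedly, with $\epsilon=2^{-j-2}$ at step $j\ge1$, and let $X$ be the limit. At the end of each step the deficiency is at least $c_2'\sqrt{n\log\log n}$, where $n$ is the current length, and the potential is at most $1/2$. So neither $U'_i$ tends to infinity along $X$. Hence no single-sided \lce supermartingale succeeds on $X$.

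For the second statement, start with the empty string and the empty team. At step $r\geq 1$ add the member $\min\{1,\alpha_rF_r\}$, where the rational $\alpha_r>0$ makes its value at the current string at most $2^{-r-3}$. Then apply Lemma \ref{lem:quiet} with $\epsilon=2^{-r-3}$, choosing an extension of a length $n$ so large that $f(n)\le c'_r\sqrt{n\log\log n}$. At the end of each step the potential is at most $1/4$, so \eqref{eq:suffices} applies to the limit $X$. This completes the proof of Theorem \ref{thm:neg}. \qed

\section{Conclusion and some questions}\label{sec:concl}

The two ways of enumerating a monotonous strategy in \S\ref{sec:intro} lead to very different answers to \eqref{eq:question}. When every component of the mixture must be single-sided, \cite{BFL} shows that about half of the bits of the casino sequence can be redundant without the gambler profiting. When only the total must be single-sided, the critical redundancy is near $\sqrt n$. In particular, the restriction to class (i) in the negative result of \cite{BFL} cannot be removed: on their sequence of dimension $1/2$, a single-sided \lce martingale succeeds exponentially fast. By contrast, passing from class (ii) to supermartingales, or letting a partial computable function choose the favored outcome, does not change the test of Corollary \ref{cor:test}.

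\textbf{Limitations of the present work and open problems.}
Corollary \ref{cor:test} is exact, but clauses (a) and (b) of Theorems \ref{thm:pos} and \ref{thm:neg} match only up to constant factors. By clauses (b), the supremum of
\[
\limsup_n\frac{n-K(X\restr_n)}{\sqrt{n\log\log n}}
\]
over the sequences $X$ that resist all single-sided \lce supermartingales lies in $(0,6]$. We do not know its value, or whether it changes if only martingales are considered. We also do not know the best function of $\dim X$ that can be placed on the right side of \eqref{eq:introdim}.

Finally, our constants deteriorate with the size of the team. This is why, against all kastergales, Theorem \ref{thm:neg}(b) reaches every function in $o(\sqrt{n\log\log n})$ but not a fixed multiple of $\sqrt{n\log\log n}$.
\begin{equation*}
\parbox{12.5cm}{\textbf{Question:} Is there a sequence on which no kastergale succeeds, and for which the upper limit displayed above is positive?}
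\end{equation*}

\begin{thebibliography}{9}

\bibitem{AHLM}
K.~B. Athreya, J.~M. Hitchcock, J.~H. Lutz and E.~Mayordomo.
Effective strong dimension in algorithmic information and computational complexity.
\emph{SIAM J. Comput.}, 37:671--705, 2007.

\bibitem{BFL}
G.~Barmpalias, N.~Fang and A.~Lewis-Pye.
Monotonous betting strategies in warped casinos.
\emph{Inform. and Comput.}, 271:104480, 2020. arXiv:1807.04635.

\bibitem{BL}
G.~Barmpalias and L.~Liu.
Irreducibility of enumerable betting strategies.
arXiv:2112.14416.

\bibitem{BL2}
G.~Barmpalias and L.~Liu.
Aspects of Muchnik's paradox in restricted betting.
arXiv:2201.07007.

\bibitem{CR}
R.~R. Coifman and R.~Rochberg.
Another characterization of BMO.
\emph{Proc. Amer. Math. Soc.}, 79:249--254, 1980.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem{Mayordomo}
E.~Mayordomo.
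A Kolmogorov complexity characterization of constructive Hausdorff dimension.
\emph{Inform. Process. Lett.}, 84:1--3, 2002.

\bibitem{Muchnik}
An.~A. Muchnik.
Algorithmic randomness and splitting of supermartingales.
\emph{Probl. Inf. Transm.}, 45:54--64, 2009. arXiv:0807.3156.

\bibitem{Ville}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars, Paris, 1939.

\end{thebibliography}
\end{document}
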